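\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\tr}{{\rm tr}}

\title[Automorphisms of shifts beyond linear growth]{The automorphism group of a shift of low complexity: beyond linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\A^\Z$ be a shift with complexity function $P_X$. We show that if $\liminf P_X(n)/n^2<1/(4R)$, then the automorphisms that, together with their inverses, have range $R$ generate a group that is virtually $\Z^d$. The constant $1/(4R)$ is optimal for every $R$. In particular, for any shift of subquadratic growth every finitely generated subgroup of $\Aut(X)$ is virtually $\Z^d$, and if the shift is transitive then $\Aut(X)/\langle\sigma\rangle$ is locally finite. We also show that amenability persists well past this threshold: $\Aut(X)$ is amenable whenever $\liminf P_X(n)(\log n)^2/n^3=0$.
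\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a shift over a finite alphabet, let $\Aut(X)$ be its group of automorphisms, and let $P_X(n)$ be the number of words of length $n$ that occur in $X$ (definitions are in Section~\ref{sec:notation}). The group $\Aut(X)$ can be very large: for an infinite mixing shift of finite type, it contains every finite group and a nonabelian free group~\cite{Hedlund,BLR}. Slow growth of $P_X$ rules this out. Cyr and Kra~\cite{CKlinear} proved, with no dynamical assumption on $X$, that if $\limsup P_X(n)/n<k$, then every finitely generated subgroup of $\Aut(X)$ is virtually $\Z^d$ for some $d<k$. Our main goal is to find the exact range of complexities in which finitely generated subgroups must be virtually abelian.

Above linear growth, weaker conclusions are known. Say that $X$ has {\em subquadratic growth} if $\liminf P_X(n)/n^2=0$. For such shifts, Cyr and Kra showed that $\Aut(X)$ contains no free semigroup on two generators~\cite{CKslow}, and that $\Aut(X)/\langle\sigma\rangle$ is a periodic group when $X$ is transitive~\cite{CKquad}. Pavlov and Schmieding~\cite{PS} improved periodicity to local finiteness for transitive shifts with
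$$
\liminf_{n\to\infty}\frac{\log(P_X(n)/n)}{\log\log\log n}=0,
$$
and, assuming the Gap Conjecture on growth of groups, for transitive shifts with $P_X(n)=o(n^{3/2}/\log n)$.

Write $\Aut_R(X)$ for the finite set of automorphisms $\varphi$ such that both $\varphi$ and $\varphi^{-1}$ have range $R$. Our main result is:

\begin{theorem}\label{thm:main}
Let $R\in\N$ and let $(X,\sigma)$ be a shift with
\begin{equation}\label{eq:hyp}
\liminf_{n\to\infty}\frac{P_X(n)}{n^2}<\frac1{4R}.
\end{equation}
If $G$ is generated by a subset of $\Aut_R(X)$, then $G$ is virtually $\Z^d$ for some finite $d\leq\liminf P_X(n)/n$.

Moreover, there are a subgroup $G_1$ of finite index in $G$, closed $\sigma$-invariant sets $X_1,\dots,X_k$ whose union is $X$, and homomorphisms $\tau_1,\dots,\tau_k\colon G_1\to\Z$ such that $gx=\sigma^{\tau_i(g)}x$ for all $g\in G_1$ and $x\in X_i$.
\end{theorem}

This contains the theorem of~\cite{CKlinear} quoted above, including its bound on $d$. For every $R$, we construct in Section~\ref{sec:examples} a shift with $P_X(n)/n^2\to1/(4R)$ for which the conclusion fails, so the constant in~\eqref{eq:hyp} is optimal. (An example of Salo and Schraudner, reported in~\cite{CKslow}, had already shown that the exponent $2$ cannot be increased.) Letting $R$ vary, we obtain:

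\begin{corollary}\label{cor:subquad}
If $(X,\sigma)$ has subquadratic growth, then every finitely generated subgroup of $\Aut(X)$ is virtually $\Z^d$ for some $d$. If $X$ is also transitive, then $\Aut(X)/\langle\sigma\rangle$ is locally finite.
\end{corollary}

By~\cite[Theorem 1.5]{PS}, every countable locally finite group is $\Aut(X)/\langle\sigma\rangle$ for a minimal shift of subquadratic growth. So for transitive shifts of subquadratic growth, these quotients are exactly the countable locally finite groups.

When the complexity is linear along a subsequence, the method describes the whole group:

\begin{theorem}\label{thm:linear}
Suppose that $\liminf P_X(n)/n<\infty$ and that the aperiodic points are dense in $X$. Then $\Aut(X)$ is virtually $\Z^d$ for some $d\leq\liminf P_X(n)/n$. If $X$ is also transitive, then $\Aut(X)/\langle\sigma\rangle$ is finite.
\end{theorem}

This was proved in~\cite{CKlinear} with $\limsup$ in place of $\liminf$. With $\liminf$, it was known for minimal shifts~\cite{CKlinear,DDMP} and for transitive shifts satisfying a condition on asymptotic pairs~\cite{DDMP}.

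Corollary~\ref{cor:subquad} implies that $\Aut(X)$ is amenable for every shift of subquadratic growth. For general shifts, amenability was known when $P_X(n)=o(n^2/\log^2n)$~\cite{CKslow} and then when $P_X(n)=o(n^2/\log n)$~\cite{PS}. (For minimal shifts, much faster growth is allowed~\cite{CKstretch}.) A separate argument shows that quadratic growth is not the threshold for this property:

\begin{theorem}\label{thm:amenable}
If $(X,\sigma)$ is a shift with $\liminf P_X(n)(\log n)^2/n^3=0$, then $\Aut(X)$ is amenable.
\end{theorem}

We do not know whether the hypothesis of Theorem~\ref{thm:amenable} is optimal.

The proof of Theorem~\ref{thm:main} has two parts. In Section~\ref{sec:linear-rep}, we view the locally constant functions on $X$ as a module over $\Q[t^{\pm1}]$, with $t$ acting as the shift. Condition~\eqref{eq:hyp} then yields a finite dimensional representation of $G$ over $\Q(t)$, and we show that it is virtually diagonal. To control the eigenvalues, we use the annihilator method that Kari and Szabados~\cite{KS} developed for Nivat's conjecture. In Section~\ref{sec:structure}, we use products of functions to pass from this representation back to the points of $X$.

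Theorem~\ref{thm:amenable} is proved in Section~\ref{sec:amenable}, by showing that a random product of $n$ automorphisms typically has range $O(\sqrt{n\log n})$. This follows the strategy used by Matte Bon~\cite{MB} for topological full groups. The range is estimated by the forward and backward martingale decomposition of Lyons and Zheng~\cite{LZ} (see also~\cite{NPSS}), and automorphisms of a given range are counted by a variant of an argument in~\cite{PS}.

\section{Background and notation}\label{sec:notation}

\subsection{Shifts and their complexity}
Let $\A$ be a finite set and define $\sigma\colon\A^\Z\to\A^\Z$ by $(\sigma x)(n)=x(n+1)$. A {\em shift} is a nonempty closed set $X\subseteq\A^\Z$ with $\sigma X=X$. The {\em orbit} of $x$ is $\mathcal O(x)=\{\sigma^nx\colon n\in\Z\}$, and $X$ is {\em transitive} if some orbit is dense. We write $\mathcal L_n(X)$ for the set of words of length $n$ occurring in points of $X$. The function $P_X(n)=|\mathcal L_n(X)|$ is nondecreasing. A word is {\em right special} if it can be followed in $X$ by at least two different letters.

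\subsection{Automorphisms}
An {\em automorphism} is a homeomorphism of $X$ commuting with $\sigma$. It has {\em range} $R$ if $(\varphi x)(0)$ depends only on the restriction of $x$ to $[-R,R]$. In this case $\varphi$ sends words of length $n>2R$ to words of length $n-2R$. Every automorphism has some range~\cite{Hedlund}, so every finite subset of $\Aut(X)$ lies in some $\Aut_R(X)$. Ranges add under composition.

\subsection{Facts about groups and random walks}
A group is {\em virtually $\Z^d$} if it has a subgroup of finite index isomorphic to $\Z^d$, and {\em locally finite} if its finitely generated subgroups are finite. A finitely generated group has only finitely many subgroups of each finite index, and they are all finitely generated. Amenability passes to extensions and directed unions. In Section~\ref{sec:amenable} we use two classical results.

\begin{theorem}[Azuma~\cite{Azuma}]\label{thm:azuma}
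If $T$ is a sum of at most $n$ martingale differences, each bounded in absolute value by $c$, then $\mathbb P(|T|>\lambda)\leq2\exp(-\lambda^2/(2nc^2))$ for all $\lambda>0$.
\end{theorem}

\begin{theorem}[Kesten~\cite{Kesten}]\label{thm:kesten}
Let $\mu$ be a symmetric probability measure whose support is finite and generates a nonamenable group. Then there is $\rho<1$ such that $\mu^{*n}({\rm id})\leq\rho^n$ for all $n$.
\end{theorem}

\section{A linear representation of the automorphism group}\label{sec:linear-rep}

\subsection{The module of locally constant functions}
Let $M$ be the ring of locally constant functions $X\to\Q$. The group $\Aut(X)$ acts on $M$ by the ring automorphisms $\varphi f=f\circ\varphi^{-1}$. Set $\Lambda=\Q[t^{\pm1}]$ and $K=\Q(t)$, and make $M$ a $\Lambda$-module by $tf=\sigma f$. Since $\sigma$ is central, $\Aut(X)$ acts $K$-linearly on
$$
V:=K\otimes_\Lambda M.
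$$
Write $\bar f$ for the image in $V$ of $f\in M$. Then $\bar f=0$ if and only if $qf=0$ for some nonzero $q\in\Lambda$. Every $v\in V$ satisfies $qv=\bar f$ for some nonzero $q\in\Lambda$ and some integer valued $f\in M$.

\begin{lemma}\label{lem:count}
Suppose that $f_i\in M$ depends only on $a_i$ consecutive coordinates and that $\bar f_1,\dots,\bar f_e$ are linearly independent over $K$. Then for all $n$,
$$
P_X(n)\geq\sum_{i=1}^e\max(n-a_i+1,0).
$$
In particular, $\dim_KV\leq\liminf P_X(n)/n$.
\end{lemma}
\begin{proof}
The functions $t^jf_i$, for $j\in\Z$ and $1\leq i\leq e$, are linearly independent over $\Q$. For each $i$, at least $n-a_i+1$ of them depend only on the coordinates in $[1,n]$. The space of all such functions has dimension $P_X(n)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Under the hypotheses of Theorem~\ref{thm:main}, the $K$-span of $G\bar f$ is finite dimensional for every $f\in M$.
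\end{proposition}
\begin{proof}
Let $S\subseteq\Aut_R(X)$ be a symmetric generating set of $G$, and let $B_r$ be the set of products of at most $r$ elements of $S$. Let $W_r$ be the $K$-span of $B_r\bar f$, and put $W_{-1}=0$. If $W_r=W_{r-1}$ for some $r\geq0$, then $W_r$ is $G$-invariant and we are done.

Otherwise, for each $r\geq0$ choose $g_r\in B_r$ with $g_r\bar f\notin W_{r-1}$. These vectors are linearly independent. If $f$ depends on $a$ consecutive coordinates, then $g_rf$ depends on $a+2Rr$ consecutive coordinates. For $n\geq a$, Lemma~\ref{lem:count} gives
$$
P_X(n)\geq\sum_{r\geq0}\max(n-a-2Rr,0)\geq\int_0^\infty\max(n-a-2Rr,0)\,dr=\frac{(n-a)^2}{4R},
$$
which contradicts~\eqref{eq:hyp}.
\end{proof}

Whenever the vectors $\varphi^j\bar f$, $j\in\Z$, span a finite dimensional space, they satisfy a nontrivial linear relation. Multiplying it by a suitable nonzero element of $\Lambda$ gives
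\begin{equation}\label{eq:ann}
A(t,\varphi)f=0\quad\text{for some nonzero }A\in\Z[t^{\pm1},Y^{\pm1}].
\end{equation}

\subsection{Eigenvalues of automorphisms}

\begin{definition}
A linear map on a finite dimensional $K$-vector space is {\em $t$-diagonal} if it is diagonalizable over $K$ and all its eigenvalues lie in $\{t^b\colon b\in\Z\}$.
\end{definition}

The next proof adapts the argument of~\cite[Section 3]{KS} from a single configuration to a function on $X$.

\begin{lemma}\label{lem:eigen}
If $\varphi\in\Aut(X)$ preserves a finite dimensional subspace $W\subseteq V$, then some positive power of $\varphi$ is $t$-diagonal on $W$.
\end{lemma}
\begin{proof}
Let $f\in M$ be integer valued, with $0\neq\bar f\in W$. Let $\mathcal R=\Z[t^{\pm1},Y^{\pm1}]$ act on $M$, with $Y$ acting as $\varphi$. Write the polynomial in~\eqref{eq:ann} as $A=\sum_{i=1}^sc_i\mu_i$, with distinct monomials $\mu_i$ and nonzero integers $c_i$. Put $A_n=\sum_ic_i\mu_i^n$ and $C=\|f\|_\infty\sum_i|c_i|$, so that $\|A_nf\|_\infty\leq C$ for all $n$.

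Suppose that $A_nf=0$ and that $\ell>C$ is prime. Since $A_{n\ell}\equiv A_n^\ell\pmod\ell$, every value of $A_{n\ell}f$ is divisible by $\ell$, and so $A_{n\ell}f=0$. Hence $A_nf=0$ whenever $n$ has no prime factor $\leq C$. In particular, with $N=C!$, this holds for $n=1+jN$ and all $j\geq0$. Taking $\mathcal R$-linear combinations of these identities, we get
$$
\sum_{i=1}^sc_i\mu_i\,Q(\mu_i^N)f=0\quad\text{for every }Q\in\mathcal R[Z].
$$
The choice $Q(Z)=\prod_{i\geq2}(Z-\mu_i^N)$ shows that $\prod_{i\geq2}(\mu_1^N-\mu_i^N)f=0$.

Up to a unit, each factor of this product is either a nonzero element of $\Lambda$ or of the form $Y^a-t^b$ with $a\geq1$. Also $Y^a-t^b$ divides $Y^{aj}-t^{bj}$ for $j\geq1$. So for every sufficiently divisible $a\in\N$, there are a nonzero $q\in\Lambda$ and integers $b_j$ such that
$$
q\prod_j(\varphi^a-t^{b_j})f=0.
$$
We may take the $b_j$ distinct. Indeed, if $\psi=\varphi^a\sigma^{-b}$ and $h\in M$ satisfy $(\psi-1)^2h=0$, then $\psi^nh=h+n(\psi-1)h$. The left side is bounded uniformly in $n$, so $(\psi-1)h=0$.

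Thus $\bar f$ is a sum of eigenvectors of $\varphi^a$ in $W$ whose eigenvalues are powers of $t$. Finitely many such $\bar f$ span $W$, and we choose $a$ to work for all of them.
\end{proof}

\subsection{Linear groups with $t$-diagonal powers}
The following proposition combines Burnside's use of the trace form with a commutator estimate in a congruence subgroup.

\begin{proposition}\label{prop:linear}
Let $W$ be a $K$-vector space of finite dimension $e\geq1$. Let $H$ be a subgroup of $GL(W)$ in which every element has a $t$-diagonal positive power. Then $H$ has a finitely generated subgroup of finite index whose elements are $t$-diagonal in a common basis.
\end{proposition}
\begin{proof}
{\em Step 1: traces.} Let $h\in H$, and suppose that $h^a$ has eigenvalues $t^{b_1},\dots,t^{b_e}$. The eigenvalues of $h$ are integral over $\Z[t^{\pm1}]$, which is integrally closed. So the characteristic polynomial of $h$ has coefficients in this ring, and it divides $\prod_i(Y^a-t^{b_i})$ in $\Z[t^{\pm1}][Y]$. When we substitute for $t$ a complex number $z$ with $|z|=1$, all its roots therefore have modulus one. Thus $|\tr(h)(z)|\leq e$.

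By Parseval's identity, the squares of the integer coefficients of $\tr(h)$ sum to at most $e^2$. So for each root of unity $\omega$, the set $\{\tr(h)(\omega)\colon h\in H\}$ is finite.

{\em Step 2: a subgroup of finite index.} Let $\mathfrak A$ be the $K$-span of $H$ in ${\rm End}(W)$, and consider the two sided ideal
$$
J=\{u\in\mathfrak A\colon\tr(uv)=0\text{ for all }v\in\mathfrak A\}.
$$
Each $u\in J$ has $\tr(u^j)=0$ for all $j\geq1$, and so is nilpotent. Choose $h_1,\dots,h_s\in H$ that project to a basis of $\mathfrak A/J$. The matrix $B=(\tr(h_ih_j))_{i,j}$ is invertible, and left multiplication by $h\in H$ on $\mathfrak A/J$ has matrix
$$
\pi(h)=B^{-1}\bigl(\tr(h_ihh_j)\bigr)_{i,j}.
$$
The representation $\pi$ is faithful. Indeed, if $\pi(h)=I$, then $h-1\in J$, so $h$ is unipotent, and a unipotent map with a diagonalizable positive power is the identity in characteristic zero. Moreover, if $h$ is $t$-diagonal then so is $\pi(h)$, since $\pi(h)$ is annihilated by the minimal polynomial of $h$.

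Fix a root of unity $\omega$ with $\det B(\omega)\neq0$. No entry of any $\pi(h)$ has a pole at $\omega$. So $h\mapsto\pi(h)(\omega)$ is a homomorphism to $GL_s(\mathbb C)$, and it has finite image by Step~1. Let $H_0$ be its kernel.

{\em Step 3: $H_0$ is torsion free and abelian.} Let $h\in H_0$ with $h\neq1$. Write
$$
\pi(h)=I+(t-\omega)^jE,
$$
where $j\geq1$, the entries of $E$ lie in $\mathbb C(t)$ and have no pole at $\omega$, and $E(\omega)\neq0$. For $a\geq1$ we have $\pi(h^a)=I+(t-\omega)^jE_a$ with $E_a(\omega)=aE(\omega)\neq0$. Hence $h$ has infinite order.

Choose $a$ so that $\pi(h^a)$ is $t$-diagonal. It is not the identity, so it has an eigenvalue $t^b$ with $b\neq0$. Then $(t^b-1)/(t-\omega)^j$ is a root of the characteristic polynomial of $E_a$. That polynomial is monic and its coefficients have no pole at $\omega$, so this root has no pole at $\omega$. The zeros of $t^b-1$ are simple, and therefore $j=1$.

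On the other hand, if $h$ is a commutator of two elements of $H_0$, then $\pi(h)-I$ vanishes to order at least two at $\omega$. So every such commutator is trivial.

{\em Step 4: $H_0$ is finitely generated.} Triangularize the abelian group $H_0$ over an algebraic closure of $K$, with diagonal characters $\lambda_1,\dots,\lambda_e$. Define homomorphisms $\theta_i\colon H_0\to\Q$ by $\theta_i(h)=b/a$ whenever $\lambda_i(h)^a=t^b$ with $a\geq1$. If $\lambda_i(h)$ has degree $c\leq e$ over $K$ and norm $\nu\in K$, then $\nu^a=t^{bc}$, so $bc/a\in\Z$. Hence $e!\,\theta_i$ is integer valued.

If all $\theta_i(h)$ vanish, then a $t$-diagonal power of $h$ is the identity, and $h=1$ by Step~3. Thus $H_0$ embeds in $\Z^e$. Suitable positive powers of a finite set of generators of $H_0$ are commuting $t$-diagonal maps, and they generate the required subgroup.
\end{proof}

\section{Shifts below the quadratic threshold}\label{sec:structure}

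\subsection{Functions that move at different speeds}
Say that $f\in M$ is {\em $p$-periodic along $x$} if $(t^p-1)f$ vanishes on $\mathcal O(x)$. The {\em width} of a nonzero $q\in\Lambda$ is the difference between its largest and smallest exponents.

\begin{lemma}\label{lem:recurrence}
For $f\in M$ and $L\geq0$, there exists $p\in\N$ with the following property. If $x\in X$ and $qf$ vanishes on $\mathcal O(x)$ for some nonzero $q\in\Lambda$ of width at most $L$, then $f$ is $p$-periodic along $x$.
\end{lemma}
\begin{proof}
The sequence $((t^nf)(x))_{n\in\Z}$ satisfies a linear recurrence under which any $L$ consecutive terms determine all terms, in both directions. If $f$ takes $c$ values, then two among any $c^L+1$ consecutive blocks of length $L$ coincide. So $p=(c^L)!$ works.
\end{proof}

\begin{lemma}\label{lem:speeds}
Let $g\in\Aut(X)$ be such that, for every $f\in M$, the vectors $g^j\bar f$ span a finite dimensional space. Suppose that $u,v\in M$ satisfy $gu=t^bu$ and $gv=t^{b'}v$ with $b\neq b'$. Then there exists $p\in\N$ such that for every $x\in X$, at least one of $u$ and $v$ is $p$-periodic along $x$.
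\end{lemma}
\begin{proof}
Put $\psi=g\sigma^{-b}$ and $c=b'-b\neq0$, so that
$$
\psi(u\cdot t^jv)=u\cdot t^{j+c}v.
$$
By~\eqref{eq:ann}, and taking a product of annihilators, there is a nonzero $A$ such that $A(t,\psi)(u\cdot t^jv)=0$ for $0\leq j<|c|$. Applying powers of $\psi$ shows that this holds for all $j\in\Z$.

After multiplying by a power of $t$, write $A=\sum_{l=0}^Lt^lA_l(Y)$ with $A_0\neq0$. Set $v_l=t^lA_l(t^c)v$. The identities then read $\sum_l(t^lu)(t^jv_l)=0$. Applying $t^i$ and replacing $j$ by $j-i$ gives
\begin{equation}\label{eq:product}
\sum_{l=0}^L(t^{i+l}u)(x)\,(t^jv_l)(x)=0\quad\text{for all }i,j\in\Z\text{ and }x\in X.
\end{equation}

Fix $x\in X$. If $v_0=A_0(t^c)v$ vanishes on $\mathcal O(x)$, we apply Lemma~\ref{lem:recurrence} to $v$, noting that $A_0(t^c)\neq0$. Otherwise, choose $j$ with $(t^jv_0)(x)\neq0$. Then $q=\sum_l(t^jv_l)(x)\,t^l$ is a nonzero element of $\Lambda$ of width at most $L$, and $qu$ vanishes on $\mathcal O(x)$ by~\eqref{eq:product}. In this case we apply Lemma~\ref{lem:recurrence} to $u$. Neither of the two resulting periods depends on $x$, and we let $p$ be their product.
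\end{proof}

\subsection{Finitely generated subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a\in\A$, let $f_a$ be the indicator function of $\{x\colon x(0)=a\}$. Let $W$ be the $K$-span of $\bigcup_aG\bar f_a$, which is finite dimensional by Proposition~\ref{prop:finite}. If $W=0$, then by Lemma~\ref{lem:recurrence} all points of $X$ have a common period. Then $X$ and $G$ are finite and the theorem is trivial. So assume that $W\neq0$.

By Lemma~\ref{lem:eigen} and Proposition~\ref{prop:linear}, there are a subgroup $G_0$ of finite index in $G$, distinct homomorphisms $\tau_1,\dots,\tau_k\colon G_0\to\Z$, and a decomposition $W=W_1\oplus\dots\oplus W_k$ into nonzero subspaces such that each $g\in G_0$ acts on $W_i$ as the scalar $t^{\tau_i(g)}$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:rank}
k\leq\dim W\leq\liminf_{n\to\infty}P_X(n)/n.
\end{equation}

We lift this decomposition to $M$. Choose a nonzero $q_1\in\Lambda$ and functions $u'_{a,i}\in M$ with images in $W_i$ such that $q_1f_a-\sum_iu'_{a,i}$ has image zero for every $a$. The functions $(g-t^{\tau_i(g)})u'_{a,i}$, for $g$ in a finite generating set of $G_0$, also have image zero. A single nonzero $q_2\in\Lambda$ annihilates all of these finitely many functions. Putting $q=q_1q_2$ and $u_{a,i}=q_2u'_{a,i}$, we obtain the following identities in $M$:
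\begin{equation}\label{eq:lift}
qf_a=\sum_{i=1}^ku_{a,i},\qquad gu_{a,i}=t^{\tau_i(g)}u_{a,i}\quad\text{for all }g\in G_0.
\end{equation}

For $i\neq j$, some $g\in G_0$ has $\tau_i(g)\neq\tau_j(g)$. So by Proposition~\ref{prop:finite}, Lemma~\ref{lem:speeds} applies to every pair $u_{a,i},u_{a',j}$ with $i\neq j$. Let $p\in\N$ be a common multiple of the resulting periods, and define
$$
X_i=\{x\in X\colon u_{a,j}\text{ is $p$-periodic along $x$ for all $a\in\A$ and all $j\neq i$}\}.
$$
These sets are closed and $\sigma$-invariant, and they are $G_0$-invariant by~\eqref{eq:lift}. For each $x$, there is at most one index $i$ for which some $u_{a,i}$ fails to be $p$-periodic along $x$. Hence the sets $X_i$ cover $X$.

Fix $i$, and consider the action of $G_0$ on $X_i$ given by $g*x=g\sigma^{-\tau_i(g)}x$. It commutes with $\sigma$, and by~\eqref{eq:lift} it leaves each $u_{a,i}$ invariant. Let $Q=(t^p-1)q$ and let $L$ be the width of $Q$. On $X_i$ we have $Qf_a=(t^p-1)u_{a,i}$. So if $x\in X_i$ and $y=g*x$, then $t^nQf_a$ takes the same value at $x$ and at $y$, for all $n$ and $a$. In other words, each sequence
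$$
\bigl((t^nf_a)(x)-(t^nf_a)(y)\bigr)_{n\in\Z}
$$
satisfies the linear recurrence defined by $Q$. If $x$ and $y$ agree on $[1,L]$, then each of these sequences has $L$ consecutive zeros and so vanishes identically, giving $x=y$. Therefore every orbit of this action has at most $|\A|^L$ points.

Let $G_1$ be the intersection of all subgroups of $G_0$ of index at most $|\A|^L$. It has finite index because $G_0$ is finitely generated, and it lies in every point stabilizer of each of the $k$ actions. Thus $gx=\sigma^{\tau_i(g)}x$ for all $g\in G_1$ and $x\in X_i$. Since the $X_i$ cover $X$, the homomorphism $(\tau_1,\dots,\tau_k)\colon G_1\to\Z^k$ is injective. So $G_1\cong\Z^d$ with $d\leq k$, and~\eqref{eq:rank} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subquad}]
Condition~\eqref{eq:hyp} holds for every $R$, so Theorem~\ref{thm:main} applies to every finitely generated subgroup $G$. If $X$ has a dense orbit, then that orbit lies in some $X_i$, and so $X_i=X$. Thus $G_1\subseteq\langle\sigma\rangle$, and $G$ has finite image in $\Aut(X)/\langle\sigma\rangle$.
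\end{proof}

\subsection{Linear growth along a subsequence}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:count}, the space $V$ has finite dimension $e\leq\liminf P_X(n)/n$. We claim that $\Aut(X)$ acts faithfully on $V$.

Suppose that $\varphi\neq{\rm id}$ acts trivially. Since aperiodic points are dense, there is a clopen set $U$ containing an aperiodic point $x$ such that $\varphi U\cap U=\emptyset$. For any clopen $U'\subseteq U$, the function $1_{\varphi U'}-1_{U'}$ has image zero in $V$. By Lemma~\ref{lem:recurrence}, it is invariant under a positive power of $\sigma$. Hence so is $U'$, the set where it equals $-1$.

Choose $p\in\N$ with $\sigma^pU=U$, and partition $U$ according to the word in coordinates $[0,p)$. Some positive power $\sigma^{p'}$ preserves every piece. Since $\sigma^{jp}x\in U$, the points $x$ and $\sigma^{p'}x$ agree on $[jp,jp+p)$ for every $j\in\Z$. So $x$ is periodic, a contradiction.

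By Lemma~\ref{lem:eigen} and Proposition~\ref{prop:linear}, $\Aut(X)$ therefore has a subgroup of finite index that embeds in $\Z^e$. In particular, $\Aut(X)$ is finitely generated, and the last statement follows from Corollary~\ref{cor:subquad}.
\end{proof}

\section{Amenability above the quadratic threshold}\label{sec:amenable}

Let $X'$ be the set obtained by removing from $X$ its isolated periodic points. It is closed and invariant under $\Aut(X)$.

\subsection{Counting automorphisms of a given range}
The next lemma is a variant of a bound in~\cite[Section 3]{PS}. The difference is that it only involves the complexity at lengths comparable to the range.

\begin{lemma}\label{lem:number}
For $m\in\N$, the elements of $\Aut_m(X)$ have at most
$$
P_X(5m+1)^{2P_X(5m+1)/m}
$$
distinct restrictions to $X'$.
\end{lemma}
\begin{proof}
Choose $n$ with $2m+1\leq n\leq3m$ and $P_X(n+1)-P_X(n)\leq P_X(5m+1)/m$. Let $\mathcal B$ be the set of words in $\mathcal L_{n+1}(X)$ whose first $n$ letters form a right special word. Then
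$$
|\mathcal B|\leq2\bigl(P_X(n+1)-P_X(n)\bigr)\leq2P_X(5m+1)/m.
$$
For $w\in\mathcal B$, let $\widehat w$ be the finite or infinite word obtained by extending $w$ to the right, in the only possible way, for as long as the last $n$ letters do not form a right special word.

We claim that every word $v$ of length $n$ occurring in $X'$ occurs in some $\widehat w$. Consider the points $x\in X$ in which $v$ starts at position $0$. Suppose that in one of them a right special word of length $n$ starts at a negative position. Taking the largest such position shows that $v$ occurs in some $\widehat w$.

Otherwise, fix such a point $x$ and $N\geq1$. Two of the words of length $n$ that start in $[-N-P_X(n),-N]$ coincide. All words of length $n$ starting at negative positions extend uniquely to the right, so $x$ is periodic on $[-N,\infty)$ with period at most $P_X(n)$. As $N$ is arbitrary, $x$ is periodic with period at most $P_X(n)$. The cylinder set of $v$ is then a finite set of periodic points. These points are isolated, so $v$ does not occur in $X'$. This proves the claim.

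Let $w^\circ$ be the prefix of $\widehat w$ of length $\min(|\widehat w|,n+4m+1)$. We next show that if $\varphi,\psi\in\Aut_m(X)$ satisfy $\varphi(w^\circ)=\psi(w^\circ)$, then $\varphi(\widehat w)=\psi(\widehat w)$. We may assume that $|w^\circ|=n+4m+1$. Choose $x\in X$ in which $\widehat w$ starts at position $0$, and put $y=\psi^{-1}\varphi x$. Since $\varphi x$ and $\psi x$ agree on $[m,n+3m]$, the points $y$ and $x$ agree on $[2m,n+2m]$. By the definition of $\widehat w$, they then agree on $[2m,|\widehat w|)$. So $\varphi x=\psi y$ agrees with $\psi x$ on $[3m,|\widehat w|-m)$, and hence on all of $[m,|\widehat w|-m)$, as required.

Since $n\geq2m+1$, it follows that the restriction of $\varphi$ to $X'$ is determined by the words $\varphi(w^\circ)$ for $w\in\mathcal B$. Each of these has a prescribed length, which is at most $n+2m+1\leq5m+1$.
\end{proof}

\subsection{The range of a random product}

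\begin{lemma}\label{lem:range}
Let $R\in\N$ and let $S\subseteq\Aut_R(X)$ be nonempty and symmetric. Let $s_1,\dots,s_n$ be independent and uniformly distributed in $S$. For every integer $m>R$,
$$
\mathbb P\bigl(s_n\cdots s_1\notin\Aut_m(X)\bigr)\leq4n^2P_X(4m+2R+1)^2\exp\Bigl(-\frac{(m-R)^2}{8R^2n}\Bigr).
$$
\end{lemma}
\begin{proof}
Let automorphisms act diagonally on pairs $z=(x,y)\in X\times X$. Define
$$
D(z)=\min\bigl(\{m+1\}\cup\{|i|\colon x(i)\neq y(i)\}\bigr).
$$
Since $s$ and $s^{-1}$ have range $R$, we have $|D(sz)-D(z)|\leq R$ for $s\in S$. Also,
\begin{equation}\label{eq:criterion}
\text{if }|D(\varphi z)-D(z)|\leq m\text{ for all }z,\text{ then }\varphi\in\Aut_m(X).
\end{equation}
Indeed, if $x$ and $y$ agree on $[-m,m]$, then $D(z)=m+1$. So $D(\varphi z)\geq1$, meaning that $(\varphi x)(0)=(\varphi y)(0)$. The same argument applies to $\varphi^{-1}$.

Put
$$
b(z)=\frac1{|S|}\sum_{s\in S}\bigl(D(sz)-D(z)\bigr),\qquad\Delta(z,s)=D(sz)-D(z)-b(z).
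$$
Then $|b|\leq R$ and $|\Delta|\leq2R$. The function $\Delta(z,\cdot)$ has mean zero on $S$ and depends only on the restriction of $z$ to $[-m-R,m+R]$. For a string $\mathbf r=(r_1,\dots,r_k)\in S^k$, put $g_0={\rm id}$ and $g_i=r_i\cdots r_1$, and define
$$
T(z,\mathbf r)=\sum_{i=1}^k\mathbf 1\bigl[g_{i-1}\in\Aut_m(X)\bigr]\,\Delta(g_{i-1}z,r_i).
$$
For fixed $z$ and uniformly random $\mathbf r$, this is a sum of martingale differences bounded by $2R$. Because of the indicators, $T(z,\cdot)$ depends only on the restriction of $z$ to $[-2m-R,2m+R]$. There are at most $P_X(4m+2R+1)^2$ such restrictions.

Write $\mathbf r^*=(r_k^{-1},\dots,r_1^{-1})$, which is uniformly distributed whenever $\mathbf r$ is. The string $(s_1,\dots,s_n)$ has at most $n^2$ nonempty substrings of consecutive terms. By Theorem~\ref{thm:azuma} and a union bound, outside an event whose probability is at most the bound in the statement,
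\begin{equation}\label{eq:good}
|T(z,\mathbf r)|\leq m-R\quad\text{and}\quad|T(z,\mathbf r^*)|\leq m-R
\end{equation}
for all such substrings $\mathbf r$ and all $z$ simultaneously.

Assume~\eqref{eq:good}. We show by induction on $k$ that the product $g_k$ of every substring $\mathbf r$ of length $k$ lies in $\Aut_m(X)$. By the inductive hypothesis and the symmetry of $\Aut_m(X)$, all the indicators in $T(\cdot,\mathbf r)$ and $T(\cdot,\mathbf r^*)$ equal one. So for any $z$, writing $z_i=g_iz$, we have
\begin{align*}
T(z_0,\mathbf r)&=D(z_k)-D(z_0)-\sum_{i=0}^{k-1}b(z_i),\\
T(z_k,\mathbf r^*)&=D(z_0)-D(z_k)-\sum_{i=1}^{k}b(z_i).
\end{align*}
When we subtract, all but two of the terms $b(z_i)$ cancel, and we obtain
$$
2|D(z_k)-D(z_0)|\leq2(m-R)+2R=2m.
$$
By~\eqref{eq:criterion}, $g_k\in\Aut_m(X)$. The case $k=n$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
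Suppose that $\varphi\in\Aut(X)$ is the identity on $X'$. The compact set $\{x\colon(\varphi x)(0)\neq x(0)\}$ consists of isolated periodic points, and so is finite. Every point moved by $\varphi$ is a shift of one of these, so $\varphi$ moves only finitely many points. Hence the kernel of restriction to $X'$ is locally finite. It therefore suffices to show that, for each $R\in\N$, the restrictions to $X'$ of the elements of $S=\Aut_R(X)$ generate an amenable group. Let $\mu$ be the image under restriction of the uniform measure on $S$.

By the hypothesis and the monotonicity of $P_X$, there is a sequence of integers $m\to\infty$ along which
$$
P_X(5m+1)=o\bigl(m^3/(\log m)^2\bigr).
$$
Take $m\geq2R$ large in this sequence, so that $P_X(5m+1)\leq m^3$, and put
$$
n=\Bigl\lfloor\frac{m^2}{400R^2\log m}\Bigr\rfloor.
$$
The bound in Lemma~\ref{lem:range} is then at most $4m^4\cdot m^6\cdot m^{-25/2}$, which is less than $1/2$ for large $m$. So the set $E$ of restrictions to $X'$ of elements of $\Aut_m(X)$ satisfies $\mu^{*n}(E)\geq1/2$. By Lemma~\ref{lem:number},
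$$
\log|E|\leq\frac{2P_X(5m+1)}m\cdot3\log m=o\Bigl(\frac{m^2}{\log m}\Bigr)=o(n).
$$
By the symmetry of $\mu$ and the Cauchy--Schwarz inequality,
$$
\mu^{*2n}({\rm id})\geq\sum_{g\in E}\mu^{*n}(g)^2\geq\frac1{4|E|}=e^{-o(n)}
$$
along a sequence $n\to\infty$. Amenability follows from Theorem~\ref{thm:kesten}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The constant $1/(4R)$ is optimal}

\begin{proposition}
For every $R\in\N$, there is a shift $X$ with $P_X(n)=n^2/(4R)+O(n)$ such that three involutions in $\Aut_R(X)$ generate a group that is not virtually abelian.
\end{proposition}
\begin{proof}
Let $\A=\{0,a_0,a_1,a_2,b_0,b_1,b_2\}$. For $j\geq0$, let $x_j$ have the letter $a_{j\bmod2}$ at position $-jR$, the letter $b_{j\bmod2}$ at position $jR+1$, and $0$ elsewhere. Let $y$ have the word $a_2b_2$ at positions $0,1$, and $0$ elsewhere. Let $X$ be the closure of the union of the orbits of these points. Every point added by the closure has at most one nonzero letter. Only $O(n)$ words of length $n$ come from $y$ or have at most one nonzero letter, and so
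$$
P_X(n)=\sum_{j\geq0}\max(n-2jR-1,0)+O(n)=\frac{n^2}{4R}+O(n).
$$

Define three maps on $X$ as follows.
\begin{enumerate}
\item The map $\alpha$ moves $a_0$ and $b_1$ to the left by $R$, moves $a_1$ and $b_0$ to the right by $R$, and exchanges the subscripts $0$ and $1$. It leaves $a_2b_2$ unchanged.
\item The map $\beta$ does the same with left and right interchanged, except that it also leaves the word $a_0b_0$ unchanged.
\item The map $\gamma$ exchanges the words $a_0b_0$ and $a_2b_2$ and changes nothing else.
\end{enumerate}
Each is an involution of range $R$. For $\beta$, note that a letter $a_0$ at position $i-R$ has its right neighbor in $[i-R,i+R]$, and a letter $b_0$ at position $i+R$ has its left neighbor there.

These maps preserve the set $\Omega=\{y,x_0,x_1,\dots\}$ and act on it by
$$
\alpha=(x_0\ x_1)(x_2\ x_3)\cdots,\qquad\beta=(x_1\ x_2)(x_3\ x_4)\cdots,\qquad\gamma=(y\ x_0).
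$$
The conjugates of $\gamma$ by $\langle\alpha,\beta\rangle$ act as all the transpositions $(y\ x_j)$. So the image of $\langle\alpha,\beta,\gamma\rangle$ in the symmetric group of $\Omega$ contains the finitary alternating group. That group is infinite and simple, and hence not virtually abelian.
\end{proof}

In particular, the hypothesis of Corollary~\ref{cor:subquad} cannot be weakened to $\lim P_X(n)/n^2<\varepsilon$ for any $\varepsilon>0$. By Theorem~\ref{thm:amenable}, the automorphism groups of these examples are still amenable.

\subsection{The bound on $d$ is optimal}
As in~\cite{CKlinear}, take the union of $k$ Sturmian shifts on disjoint alphabets. Its complexity is $k(n+1)$, and shifting the components independently gives a copy of $\Z^k$. So the inequality $d\leq\liminf P_X(n)/n$ in Theorems~\ref{thm:main} and~\ref{thm:linear} can be an equality.

\end{document}
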